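\documentclass[12pt]{amsart}

\usepackage{latexsym,amssymb}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Su}{\operatorname{Sp}_{u}}
\newcommand{\Sc}{\operatorname{Sp}_{c}}

\begin{document}

\title[Heaps and ultrametric spaces]{Generalized heaps, ultrametric spaces and analytic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morita equivalence of inverse semigroups is witnessed by a generalized heap, the algebraic form of an atlas.
We represent an arbitrary analytic equivalence relation by such heaps, and show that each of them contains a global chart.
We deduce that uniform homeomorphism of Polish ultrametric spaces is a complete analytic equivalence relation, as conjectured by Gao, Nies and Paolini.
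Completeness holds already for countable discrete spaces, and for closed discrete subsets of the real line.
The same method shows that coarse equivalence of sets of natural numbers, and isomorphism of nuclear Fr\'echet spaces with a basis, are complete analytic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many classification problems can be viewed as equivalence relations on standard Borel spaces, and their difficulty can then be compared.
Our reference for descriptive set theory is \cite{Ke}.
A {\em Borel reduction} of an equivalence relation $E$ to an equivalence relation $E'$ is a Borel map $f$ such that $x \mathrel{E} y$ if and only if $f(x) \mathrel{E'} f(y)$.
An analytic equivalence relation is {\em complete}, or {\em universal}, if every analytic equivalence relation has a Borel reduction to it.
Louveau and Rosendal \cite{LR} found natural examples.
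Ferenczi, Louveau and Rosendal \cite{FLR} then showed that isomorphism of separable Banach spaces and uniform homeomorphism of complete separable metric spaces are both complete.

Ultrametric spaces have far less geometry in which information can be stored.
The standard examples are the spaces of infinite branches of pruned trees on $\N$, where two branches that first differ in coordinate $k \geq 0$ are at distance $2^{-k}$.
Gao, Nies and Paolini \cite{GNP} proved that graph isomorphism, and the relation $\ell_{\infty}$ of bounded difference between real sequences, both reduce to uniform homeomorphism of these spaces.
They asked whether this relation is complete, and conjectured that it is \cite[Question~1.5 and Section~2.4]{GNP}.
They also reduced it to topological isomorphism of procountable groups, with a view to a problem of Kechris, Nies and Tent \cite{KNT}.
The relation on groups has since been proved complete by Dai, Deng, Shi, Wu and Yang \cite{D}.
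As the reduction goes from spaces to groups, their theorem does not decide the conjecture, whereas the conjecture implies their theorem.

Our approach can be phrased in terms of Lawson's description \cite{L} of the Morita equivalence of inverse semigroups.
An {\em equivalence bimodule} for inverse semigroups $S$ and $T$, in the sense of Steinberg, is a set $A$ with commuting actions of $S$ on the left and $T$ on the right, and with surjections $\langle -,- \rangle \colon A \times A \rightarrow S$ and $[-,-] \colon A \times A \rightarrow T$, subject to the following laws:
\begin{description}
\item[{\rm (B1)}] $\langle sa,b \rangle = s\langle a,b \rangle$, \ $\langle b,a \rangle = \langle a,b \rangle^{-1}$ and $\langle a,a \rangle a = a$.
\item[{\rm (B2)}] $[a,bt] = [a,b]t$, \ $[b,a] = [a,b]^{-1}$ and $a[a,a] = a$.
\item[{\rm (B3)}] $\langle a,b \rangle c = a[b,c]$.
\end{description}
When one exists, $S$ and $T$ are {\em Morita equivalent}.
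Lawson showed that all of this structure is determined by the ternary operation $\{abc\} = \langle a,b \rangle c$, and that the ternary algebras which arise are exactly Wagner's {\em generalized heaps} \cite{W}.
The model for such an algebra is an atlas of partial bijections closed under $ab^{-1}c$.
Similarly, to understand an equivalence, one can close its partial witnesses under $ab^{-1}c$ and study the resulting atlas.

We do this for the witnesses of an analytic equivalence relation.
The relation then becomes a Morita equivalence between local submonoids of one fixed pseudogroup on a countable set.
By letting that pseudogroup act in three different ways, we prove that each of the following is a complete analytic equivalence relation.
\begin{enumerate}
\item Uniform homeomorphism of Polish ultrametric spaces, even of countable discrete ones, and uniform homeomorphism of closed discrete subsets of $\mathbb{R}$ (Theorem~\ref{thm:uniform}). This settles the conjecture.
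\item Coarse equivalence of infinite subsets of $\N$ (Theorem~\ref{thm:coarse}).
\item Isomorphism of nuclear K\"othe sequence spaces (Theorem~\ref{thm:nuclear}).
\end{enumerate}
The closest result to (2) that we know of is Thomas's theorem \cite{T} that quasi-isometry of connected $4$-regular graphs is complete among $K_{\sigma}$ equivalence relations.
The closest to (3) is the theorem of \cite{FLR} on Banach spaces, which does not apply because nuclear Banach spaces are finite-dimensional.

The heaps we need are all concrete, so it is the language of \cite{L} that we use rather than its construction for abstract heaps.
Lemma~\ref{lem:normal} is a ternary version of the normal form of Louveau and Rosendal \cite{LR}, and the device of adding witnesses coordinatewise is theirs.
The passage from embeddings in both directions to an isomorphism is also central to \cite{FLR}.
The idea of making one modulus of continuity control infinitely many separated balls is used in \cite{GNP}.
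Lemma~\ref{lem:dragilev} is a case of a classical argument of Dragilev on bases in nuclear spaces; see \cite{Be}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From generalized heaps to bijections}

We begin by showing that, for the atlases of this paper, a Morita equivalence can always be realized by a single chart.

The identity map of a set $P$ is written $1_{P}$.
By a {\em pseudogroup} on a set $\Omega$ we shall mean an inverse monoid $\Gamma$ of partial bijections of $\Omega$ with two properties:
it contains $1_{P}$ for every $P \subseteq \Omega$,
and it contains the union of any two of its elements that have disjoint domains and disjoint images.
Closure under infinite unions is not required.

For $P,Q \subseteq \Omega$, put
$$\Gamma_{P} = 1_{P}\Gamma 1_{P} \quad \text{and} \quad A(P,Q) = 1_{Q}\Gamma 1_{P}.$$
We call $A(P,Q)$ the {\em atlas} from $P$ to $Q$, and its elements {\em charts}.
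It is a generalized heap under $\{fgh\} = fg^{-1}h$.
The monoids $\Gamma_{Q}$ and $\Gamma_{P}$ act on it by composition, and the pairings
$$\langle f,g \rangle = fg^{-1} \in \Gamma_{Q} \quad \text{and} \quad [f,g] = f^{-1}g \in \Gamma_{P}$$
satisfy (B1)--(B3).
Their images are, up to isomorphism, the two inverse semigroups attached to the heap in \cite{L}.
We say that the atlas is {\em full} if these are the whole of $\Gamma_{Q}$ and $\Gamma_{P}$;
that is, if the atlas is an equivalence bimodule for $\Gamma_{Q}$ and $\Gamma_{P}$.

\begin{proposition}\label{prop:global} The following are equivalent.
\begin{enumerate}
\item $A(P,Q)$ is full.
\item $A(P,Q)$ contains a chart with domain $P$ and a chart with image $Q$.
\item $A(P,Q)$ contains a bijection from $P$ onto $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). If $1_{P} = [f,g]$ then $g$ has domain $P$, and if $1_{Q} = \langle f,g \rangle$ then $f$ has image $Q$.

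(2)$\Rightarrow$(3). This is Banach's form of the Schr\"oder--Bernstein argument.
Let $f$ have domain $P$, and let $g$ have image $Q$ and domain $P'$.
Then $g^{-1}f$ is an injection of $P$ into $P'$. Put
$$D = \bigcup_{k \geq 0} (g^{-1}f)^{k}(P \setminus P').$$
We have $P \setminus D \subseteq P'$ and $g^{-1}f(D) = D \cap P'$.
Hence $f(D) = g(D \cap P')$, which is the complement of $g(P \setminus D)$ in $Q$.
Thus $f1_{D} \cup g1_{P \setminus D}$ belongs to $\Gamma$ and is a bijection from $P$ onto $Q$.

(3)$\Rightarrow$(1). Let $h$ be such a bijection. Then $t = [h,ht]$ for $t \in \Gamma_{P}$, and $s = \langle sh,h \rangle$ for $s \in \Gamma_{Q}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From analytic equivalence relations to generalized heaps}

We now construct one pseudogroup whose full atlases represent every analytic equivalence relation.

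Unless we say otherwise, sequences are indexed from $1$.
The initial segment of $x$ of length $n$ is written $x|n$.
Let $\CC$ be the Cantor space of infinite binary sequences.
Let $\Sigma$ be the space of strictly increasing sequences of positive integers, which is homeomorphic to Baire space.

A {\em code} of length $n \geq 1$ is a pair $(u,s)$, where $u$ is a binary word of length $|u| = n$ and $s = (s_{1} < \dots < s_{n})$ is a sequence of positive integers.
We shall often use the inequality $s_{k} \geq k$.
From now on, $\Omega$ is the countable set of all codes.
A {\em tree of codes} is a set $P \subseteq \Omega$ closed under taking nonempty initial segments.
Its {\em projection} is
$$\pi(P) = \{ z \in \CC \colon \text{ for some } \alpha \in \Sigma, \ (z|n,\alpha|n) \in P \text{ for all } n \}.$$

We fix two numberings.
The first is an injection $\rho$ of $\Omega$ into the positive integers such that $\rho(u,s)$ exceeds every term of $s$.
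For the second, let $\nu(u)$ be the integer with binary expansion $1u$, and put
$$N(u) = \nu(u)!\,.$$
The map $\nu$ is injective, and $N(u) \geq \nu(u) \geq 2^{|u|} > |u|$.

\begin{lemma}\label{lem:basic} Let $z \in \CC$.
\begin{enumerate}
\item If $u \neq v$, then $N(u)/N(v)$ or its reciprocal is at least $2^{|v|}$.
In particular, if the ratios $N(u^{n})/N(z|n)$ are bounded and bounded away from zero, then $u^{n} = z|n$ for all large $n$.
\item Let $P$ be a tree of codes. Suppose that $(z|n,s^{n}) \in P$ for all large $n$, and that for each $k$ the numbers $s^{n}_{k}$ are bounded as $n \rightarrow \infty$. Then $z \in \pi(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The larger factorial divided by the smaller is at least $\max(\nu(u),\nu(v))$.

(2) A subsequence of $(s^{n})$ converges coordinatewise to some $\alpha \in \Sigma$.
Each $(z|k,\alpha|k)$ is then an initial segment of an element of $P$.
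\end{proof}

A partial bijection $f$ of $\Omega$ is a {\em shift} if there are positive integers $a_{1} \leq a_{2} \leq \cdots$, called {\em bounds} for $f$, such that for every $(u,s)$ in its domain
$$f(u,s) = (u,s') \quad \text{with} \quad |s_{k} - s'_{k}| \leq a_{k} \text{ for all } k \leq |u|.$$
The shifts form a pseudogroup, since bounds may be added when two shifts are composed or joined.
In the rest of this section, atlases are taken in this pseudogroup.

Let $E$ be an analytic equivalence relation.
Every standard Borel space is isomorphic to a Borel subset of $\CC$.
Extending $E$ by equality, we may therefore assume that it is a relation on $\CC$.
Choose a closed set $F \subseteq \CC \times \CC \times \Sigma$ whose projection to $\CC \times \CC$ is $E$.

An {\em arrow} is a triple $(u,v,s)$ such that $(u,s)$ and $(v,s)$ are codes.
On the arrows of each length, define a partial ternary operation by
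$$\{(u,v,r)\,(u',v,s)\,(u',v',t)\} = (u,v',r+s+t),$$
where addition is coordinatewise.
On the first two coordinates this is the pregroupoid product $ab^{-1}c$ used in \cite{L}, following Kock.
The third coordinate records the total size of the witnesses used.

Let $W_{0}$ consist of the arrows $(x|n,y|n,\alpha|n)$ with $(x,y,\alpha) \in F$.
Let $W$ consist of the arrows $(u,v,s)$ that admit a {\em zigzag}.
By this we mean words $u = u^{0}, u^{1}, \ldots, u^{l} = v$, with $l$ odd, and a decomposition $s = s^{1} + \dots + s^{l}$, such that
$$(u^{i-1},u^{i},s^{i}) \in W_{0} \text{ for odd } i, \qquad (u^{i},u^{i-1},s^{i}) \in W_{0} \text{ for even } i.$$
The set $W$ contains $W_{0}$ and is closed under nonempty initial segments.
It is also closed under the ternary operation: follow the first zigzag, then the second in reverse, and then the third.

\begin{lemma}\label{lem:normal}
We have $x \mathrel{E} z$ if and only if there is $\alpha \in \Sigma$ such that $(x|n,z|n,\alpha|n) \in W$ for all $n$.
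\end{lemma}
\begin{proof}
One direction follows from $W_{0} \subseteq W$.
For the other, choose a zigzag for each $(x|n,z|n,\alpha|n)$.
Its number of steps is at most $\alpha_{1}$, because each step contributes at least $1$ to the first coordinate.
Each of its summands is bounded coordinatewise by $\alpha|n$.
Along a subsequence, therefore, the number of steps is a constant $l$, the $i$th words converge to some $x^{i} \in \CC$, and the $i$th summands converge to some $\alpha^{i} \in \Sigma$.
Since $F$ is closed, it contains $(x^{i-1},x^{i},\alpha^{i})$ for odd $i$ and $(x^{i},x^{i-1},\alpha^{i})$ for even $i$.
As $x^{0} = x$ and $x^{l} = z$, it follows that $x \mathrel{E} z$.
\end{proof}

For $x \in \CC$, define
$$P_{x} = \{ (v,s) \in \Omega \colon (x|n,v,s) \in W, \text{ where } n = |v| \}.$$
This is a tree of codes, and it depends continuously on $x$.
By Lemma~\ref{lem:normal}, $\pi(P_{x})$ is the $E$-class of $x$.
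In particular, $P_{x}$ is infinite.

\begin{theorem}\label{thm:heap} For $x,y \in \CC$, the following are equivalent.
\begin{enumerate}
\item $x \mathrel{E} y$.
\item The generalized heap $A(P_{x},P_{y})$ is full.
\item There is a shift with domain $P_{x}$ and image $P_{y}$.
\item $\pi(P_{x}) = \pi(P_{y})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Choose $\alpha$ and $\beta$ such that $(y,x,\alpha)$ and $(x,x,\beta)$ lie in $F$.
If $(v,s) \in P_{x}$ has length $n$, then $W$ contains
$$\{(y|n,x|n,\alpha|n)\,(x|n,x|n,\beta|n)\,(x|n,v,s)\} = (y|n,\,v,\,s + (\alpha + \beta)|n).$$
Thus $(v,s) \mapsto (v,s + (\alpha+\beta)|n)$ is a chart of $A(P_{x},P_{y})$ with domain $P_{x}$.
Interchanging $x$ and $y$ and inverting, we obtain a chart with image $P_{y}$.
Now apply Proposition~\ref{prop:global}.

(2)$\Rightarrow$(3). This is also Proposition~\ref{prop:global}.

(3)$\Rightarrow$(4). If $(z|n,\alpha|n) \in P_{x}$ for all $n$, then the images $(z|n,s^{n}) \in P_{y}$ satisfy $s^{n}_{k} \leq \alpha_{k} + a_{k}$.
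Hence $z \in \pi(P_{y})$ by Lemma~\ref{lem:basic}(2). The other inclusion is symmetric.

(4)$\Rightarrow$(1). The two projections are the $E$-classes of $x$ and $y$.
\end{proof}

To prove that a classification problem is complete, it is now enough to assign objects to infinite trees of codes, in a Borel way, so that two things happen:
shifts induce isomorphisms, and the isomorphism type of the object determines the projection of the tree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From generalized heaps to uniform homeomorphisms}

In this section, each code is replaced by a finite metric space.
The word $u$ determines the number of points, and the sequence $s$ determines the distances.

Let $c = (u,s)$ have length $n$.
For this section only, extend $s$ by putting $s_{k} = s_{n} + k - n$ for $k > n$.
The {\em comb} of $c$ is the set of pairs $(c,i)$ with $1 \leq i \leq N(u)$.
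For nonempty $P \subseteq \Omega$, let $U(P)$ be the union of the combs of the codes in $P$.
Points in different combs are at distance $1$, and
$$d((c,i),(c,j)) = 2^{-s_{i}} \quad \text{for } i < j.$$

Send $(c,i)$ to the sequence, indexed from $0$, which has $\rho(c)$ in coordinate $0$, has $1$ in coordinate $s_{i}$, and has $0$ elsewhere.
This is an isometric embedding of $U(P)$ in Baire space.
Every ball of radius less than $1$ in $U(P)$ is finite.
Thus $U(P)$ is a countable, discrete, complete ultrametric space, and it is the space of branches of a pruned tree that depends continuously on $P$.

\begin{lemma}\label{lem:u1}
A shift $f$ from $P$ onto $Q$ induces a uniform homeomorphism from $U(P)$ onto $U(Q)$.
\end{lemma}
\begin{proof}
Since $f$ preserves $u$, the map $(c,i) \mapsto (f(c),i)$ is a bijection.
Let $(a_{k})$ be bounds for $f$.
They are nondecreasing, so $|s_{k} - s'_{k}| \leq a_{k}$ holds for the extended sequences as well.

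Let $m \geq 1$, and take two distinct points at distance at most $2^{-m-a_{m}}$.
They lie in one comb, and their distance is $2^{-s_{k}}$ for some $k$ with $s_{k} \geq m + a_{m}$.
Their images are at distance $2^{-s'_{k}}$.
If $k \geq m$ then $s'_{k} \geq k \geq m$.
If $k < m$ then $s'_{k} \geq s_{k} - a_{m} \geq m$.
Hence the map is uniformly continuous, and by symmetry so is its inverse.
\end{proof}

We write $B(p,r)$ for the closed ball with centre $p$ and radius $r$.
The {\em uniform spectrum} $\Su(X)$ of a metric space $X$ is the set of those $z \in \CC$ for which some sequence $(p_{n})$ in $X$ satisfies both of the following conditions:
\begin{description}
\item[{\rm (U1)}] For every $\varepsilon > 0$ there is $\delta > 0$ such that, for all large $n$, some $q \in X$ has $\delta < d(p_{n},q) \leq \varepsilon$.
\item[{\rm (U2)}] For every sufficiently small $\varepsilon > 0$, the ratio $|B(p_{n},\varepsilon)|/N(z|n)$ tends to $1$ as $n \rightarrow \infty$.
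\end{description}

\begin{lemma}\label{lem:u2}
Uniformly homeomorphic metric spaces have the same uniform spectrum.
\end{lemma}
\begin{proof}
Let $h \colon X \rightarrow Y$ be a uniform homeomorphism, and let $(p_{n})$ witness $z \in \Su(X)$.
We check the two conditions for $(h(p_{n}))$.

(U1) holds. Given $\varepsilon$, choose $\varepsilon' > 0$ such that $h$ takes pairs at distance at most $\varepsilon'$ to pairs at distance at most $\varepsilon$.
Let $\delta'$ correspond to $\varepsilon'$ under (U1) in $X$.
Choose $\delta > 0$ such that $h^{-1}$ takes pairs at distance at most $\delta$ to pairs at distance at most $\delta'$.
Then $\delta' < d(p_{n},q) \leq \varepsilon'$ implies $\delta < d(h(p_{n}),h(q)) \leq \varepsilon$.

(U2) holds. Suppose that the limit in (U2) is valid in $X$ for all radii up to and including $r$.
For each sufficiently small $\varepsilon$ there is $r' \in (0,r]$ such that
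$$h(B(p_{n},r')) \subseteq B(h(p_{n}),\varepsilon) \subseteq h(B(p_{n},r))$$
for all $n$. Now take cardinalities.
\end{proof}

\begin{proposition}\label{prop:u3}
If $P$ is a nonempty tree of codes, then $\Su(U(P)) = \pi(P)$.
\end{proposition}
\begin{proof}
We start with an observation.
Let $2^{-i} \leq \varepsilon < 1$.
Then $B((c,i),\varepsilon)$ lies in the comb of $c$, and contains every $(c,j)$ with $2^{-j} \leq \varepsilon$.
It therefore omits at most $\log_{2}(1/\varepsilon)$ points of that comb.

Suppose that $c_{n} = (z|n,\alpha|n)$ lies in $P$ for all $n$.
Let $p_{n} = (c_{n},N(z|n))$.
For $n \geq k$ we have $d(p_{n},(c_{n},k)) = 2^{-\alpha_{k}}$, which gives (U1).
The observation gives (U2).
Thus $z \in \Su(U(P))$.

Conversely, let $p_{n} = (c_{n},i_{n})$ witness $z \in \Su(U(P))$, where $c_{n} = (u^{n},s^{n})$.
Put $\varepsilon_{0} = 1/2$, and let $\varepsilon_{k} < \varepsilon_{k-1}$ be a number $\delta$ supplied by (U1) for $\varepsilon_{k-1}$.
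For fixed $k$ and all large $n$, at least $k$ different distances from $p_{n}$ lie in the interval $(\varepsilon_{k},1/2]$.
But every distance from $p_{n}$ other than $0$ and $1$ occurs in the decreasing list
$$2^{-s^{n}_{1}} > 2^{-s^{n}_{2}} > \dots > 2^{-s^{n}_{i_{n}}}.$$
It follows that, for all large $n$,
$$i_{n} \geq k \quad \text{and} \quad s^{n}_{k} < \log_{2}(1/\varepsilon_{k}).$$

In particular $i_{n} \rightarrow \infty$, and so $N(u^{n}) \rightarrow \infty$.
By the observation, $|B(p_{n},\varepsilon)|/N(u^{n}) \rightarrow 1$ whenever $0 < \varepsilon < 1$.
Comparison with (U2) gives $N(u^{n})/N(z|n) \rightarrow 1$.
Hence $u^{n} = z|n$ for all large $n$, by Lemma~\ref{lem:basic}(1).
We have already bounded $s^{n}_{k}$ for each $k$, and so $z \in \pi(P)$ by Lemma~\ref{lem:basic}(2).
\end{proof}

We can now prove the conjecture of Gao, Nies and Paolini.

\begin{theorem}\label{thm:uniform}
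Uniform homeomorphism is a complete analytic equivalence relation on each of the following classes.
\begin{enumerate}
\item The Polish ultrametric spaces. The reductions may be chosen to take values in countable discrete spaces of branches of pruned trees on $\N$.
\item The subsets of $\mathbb{R}$ that are ranges of strictly increasing sequences tending to infinity.
\end{enumerate}
\end{theorem}
\begin{proof}
Uniform homeomorphism of complete separable metric spaces is analytic \cite{FLR}, so only the reductions are needed.

(1) The map $x \mapsto U(P_{x})$ is Borel.
If $x \mathrel{E} y$, then $U(P_{x})$ and $U(P_{y})$ are uniformly homeomorphic by Theorem~\ref{thm:heap} and Lemma~\ref{lem:u1}.
If they are uniformly homeomorphic, then $\pi(P_{x}) = \pi(P_{y})$ by Lemma~\ref{lem:u2} and Proposition~\ref{prop:u3}, and so $x \mathrel{E} y$.

(2) Send $(c,i)$ to the real number $2\rho(c) + 2^{-s_{i}}$.
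Distances within a comb are multiplied by factors between $1/2$ and $1$.
The images of different combs are more than $1$ apart.
We therefore have a uniform homeomorphism from $U(P_{x})$ onto an infinite set of positive reals that meets each bounded interval in a finite set.
The increasing enumeration of this set is a Borel function of $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From generalized heaps to coarse equivalences}

We next let the shifts act on large distances.
At this scale the space attached to a code has no recognizable boundary, so we cannot read $u$ from its number of points.
Instead, the initial segments of $u$ are recorded repeatedly inside it.

A metric space has {\em bounded geometry} if, for each $R$, its balls of radius $R$ have bounded finite cardinality.
A {\em coarse equivalence} consists of maps $h \colon X \rightarrow Y$ and $h' \colon Y \rightarrow X$ for which there are a nondecreasing function $\theta$ and a constant $b$ with the following properties:
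both maps take pairs at distance at most $R$ to pairs at distance at most $\theta(R)$, and both $h'h$ and $hh'$ move every point by at most $b$.
It is {\em bijective} if $h' = h^{-1}$.

Fix a function $\kappa$ on the positive integers such that $1 \leq \kappa(i) \leq i$ and every positive integer is taken as a value infinitely often.
Let $c = (u,s)$ have length $n$.
The {\em block} of $c$ is the disjoint union of $n$ sets called {\em clusters}, the $i$th of which has $N(u|\kappa(i))$ points.
Let $V(P)$ be the disjoint union of the blocks of the codes in $P$.
The distance between distinct points is
\begin{itemize}
\item $s_{\kappa(i)}$, if both lie in the $i$th cluster of the block of $(u,s)$;
\item $s_{j}$, if they lie in the $i$th and $j$th clusters of that block, where $i < j$;
\item $\max(\rho(c),\rho(c'))$, if they lie in the blocks of different codes $c$ and $c'$.
\end{itemize}
Let $p$ lie in the $i$th cluster of the block of $c = (u,s)$, and let $R$ be a positive integer.
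Then $B(p,R)$ is
\begin{description}
\item[{\rm (V1)}] the point $p$, if $R < s_{\kappa(i)}$;
\item[{\rm (V2)}] the cluster of $p$, if $s_{\kappa(i)} \leq R < s_{i}$;
\item[{\rm (V3)}] the union of the clusters of this block whose index $j$ has $s_{j} \leq R$, if $s_{i} \leq R < \rho(c)$;
\item[{\rm (V4)}] the union of the blocks of all $c' \in P$ with $\rho(c') \leq R$, if $\rho(c) \leq R$.
\end{description}
The balls of each radius partition $V(P)$, so the distance is an ultrametric.
Put $M_{j} = j \max\{N(v) \colon |v| \leq j\}$.
A ball of radius $R$ of one of the first three kinds has at most $M_{R}$ points.
There is at most one of the fourth kind, and it is finite.
Hence $V(P)$ has bounded geometry.

\begin{lemma}\label{lem:c1} \mbox{}
\begin{enumerate}
\item A shift from $P$ onto $Q$ induces a bijective coarse equivalence from $V(P)$ onto $V(Q)$.
\item There is a bijective coarse equivalence $\iota$ from $V(\Omega)$ onto a subset of $\N$.
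\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the shift be $f$, with bounds $(a_{k})$.
Map the block of $c$ onto the block of $f(c)$, cluster by cluster.
A distance $s_{k} \leq R$ within a block has $k \leq R$, and so becomes $s'_{k} \leq R + a_{R}$.
Only finitely many pairs of points in different blocks are at distance at most $R$.
The same remarks apply to the inverse map.

(2) List the points of $V(\Omega)$ as $v_{0},v_{1},\ldots$, taking the blocks in order of $\rho$ and the clusters of each block in order of index.
By (V1)--(V4), every ball is an interval of this list.
Put $\iota(v_{0}) = 0$ and $\iota(v_{l+1}) = \iota(v_{l}) + d(v_{l},v_{l+1})$.
If $d(p,q) = R$, then every point listed between $p$ and $q$ lies in $B(p,R)$, which has diameter $R$. Thus
$$R \leq |\iota(p) - \iota(q)| \leq R\,|B(p,R)|.$$
The claim now follows from bounded geometry.
\end{proof}

A subset $K$ of a metric space is {\em $L$-isolated} if $B(q,L) \subseteq K$ for every $q \in K$.
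Let $X$ have bounded geometry.
Its {\em coarse spectrum} $\Sc(X)$ is the set of those $z \in \CC$ for which there are a constant $C \geq 1$ and a sequence $(p_{n})$, eventually outside each finite subset of $X$, satisfying the following condition:
\begin{description}
\item[{\rm (C)}] For every $k$ there is $R$ such that for every $L$ there is $D$ with this property:
for all large $n$, the ball $B(p_{n},D)$ contains an $L$-isolated set $K$ of diameter at most $R$ with $C^{-1} \leq |K|/N(z|k) \leq C$.
\end{description}
Here $k$, $R$, $L$ and $D$ are positive integers.
The condition is inherited by subsequences of $(p_{n})$.

\begin{lemma}\label{lem:c2}
Coarsely equivalent spaces of bounded geometry have the same coarse spectrum.
\end{lemma}
\begin{proof}
Let $h$, $h'$, $\theta$ and $b$ be as in the definition.
The fibres of $h$ and $h'$ have diameter at most $2b$, and so their cardinalities are bounded by some $M$.
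Let $L'$ be given, and take $L \geq \max(b,\theta(L'))$.
Suppose that $K \subseteq B(p,D)$ is $L$-isolated in $X$ and has diameter at most $R$.
Let $K'$ be the inverse image of $K$ under $h'$.

Since $L \geq \theta(L')$, the set $K'$ is $L'$-isolated.
It has diameter at most $\theta(R) + 2b$, and it lies in $B(h(p),\theta(D) + b)$.
Since $L \geq b$, we have $h'h(K) \subseteq K$, and so $h(K) \subseteq K'$.
Hence $|K|/M \leq |K'| \leq M|K|$.
It follows that if $(p_{n})$ and $C$ witness $z \in \Sc(X)$, then $(h(p_{n}))$ and $MC$ witness $z \in \Sc(Y)$.
\end{proof}

\begin{proposition}\label{prop:c3}
If $P$ is a nonempty tree of codes, then $\Sc(V(P)) = \pi(P)$.
\end{proposition}
\begin{proof}
Suppose that $c_{n} = (z|n,\alpha|n)$ lies in $P$ for all $n$.
Take $C = 1$, and take $p_{n}$ in the first cluster of the block of $c_{n}$.
Given $k$, put $R = \alpha_{k}$.
Given $L$, choose $i > L$ with $\kappa(i) = k$, and put $D = \alpha_{i}$.
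For $n \geq i$, the $i$th cluster of the block of $c_{n}$ is a set $K$ as required in (C).

Conversely, let $(p_{n})$ and $C$ witness $z \in \Sc(V(P))$, where $p_{n}$ lies in the block of $c_{n} = (u^{n},s^{n})$.
Blocks are finite, so $\rho(c_{n}) \rightarrow \infty$.
Put $s^{n}_{j} = \infty$ when $j > |u^{n}|$.
After passing to a subsequence, we may assume that for each $j$ the sequence $s^{n}_{j}$ tends to a limit $\alpha_{j} \leq \infty$.

Suppose that some $\alpha_{j}$ is infinite.
Then (V1)--(V3) show that, for each $D$, we have $|B(p_{n},D)| \leq M_{j}$ for all large $n$.
This contradicts (C) as soon as $N(z|k) > CM_{j}$.
Hence $\alpha \in \Sigma$ and $|u^{n}| \rightarrow \infty$.
Along a further subsequence, $u^{n}$ converges to some $y \in \CC$.
Since $P$ is a tree, $y \in \pi(P)$.
We shall prove that $y = z$.

Take any $k$ with $2^{k} > C$, and let $R$ be supplied by (C).
Put $L = \alpha_{R+1}$, so that $L > R$, and let $D$ be supplied in turn.
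Choose $n$ so large that the set $K$ in (C) exists, that $\rho(c_{n}) > D$, and that $c_{n}$ extends $(y|(R+1),\alpha|(R+1))$.
The set $K$ lies in the block of $c_{n}$, and it has at least two points because $N(z|k) > C$.
Let $q \in K$, and suppose that $q$ lies in the $i$th cluster.
As $K$ is $L$-isolated and has diameter at most $R$, we have
$$K = B(q,R) = B(q,L).$$

If $s^{n}_{i} \leq R$ then $i \leq R$, and the points of the cluster with index $R+1$ are at distance exactly $L$ from $q$.
This is impossible, and so $R < s^{n}_{i}$.
Since $K$ is not a single point, it is a ball of kind (V2).
Thus $\kappa(i) \leq R$ and $|K| = N(y|\kappa(i))$.
Lemma~\ref{lem:basic}(1) and the inequality $2^{k} > C$ now give $y|\kappa(i) = z|k$.
Hence $z|k$ is an initial segment of $y$ for all large $k$, and $y = z$.
\end{proof}

Coarse geometry also leads back to inverse semigroups.
A {\em partial translation} of $X$ is a partial bijection that moves points by a bounded amount.
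The partial translations form an inverse monoid $T(X)$.

\begin{lemma}\label{lem:morita}
Let $X$ and $Y$ have bounded geometry. If $T(X)$ and $T(Y)$ are Morita equivalent, then $X$ and $Y$ are coarsely equivalent.
\end{lemma}
\begin{proof}
Take an equivalence bimodule for $S = T(Y)$ and $T = T(X)$.
Write $1 = [a',a]$. Then $1 = [a',a[a,a]] = [a',a][a,a] = [a,a]$.
Dually, there is $b$ with $\langle b,b \rangle = 1$.
Put $e = \langle a,a \rangle$, which is an idempotent by (B1), and define $\varphi(t) = \langle at,a \rangle$ for $t \in T$.
The laws (B1)--(B3) give
$$\varphi(t)\varphi(t') = \langle at[a,at'],a \rangle = \varphi(tt'), \qquad [a,\varphi(t)a] = t, \qquad \varphi([a,sa]) = ese.$$
Thus $\varphi$ is an isomorphism from $T(X)$ onto $eSe = T(Y_{0})$, where $e = 1_{Y_{0}}$.
The element $g = \langle a,b \rangle$ satisfies $eg = g$ and $g^{-1}g = \langle b[a,a],b \rangle = 1$.
So $g$ is a partial translation taking the whole of $Y$ into $Y_{0}$, and $Y_{0}$ is coarsely equivalent to $Y$.

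The minimal nonzero idempotents are the identity maps of single points, and so $\varphi$ induces a bijection $h \colon X \rightarrow Y_{0}$.
We have $t(p) = q$ precisely when $1_{\{q\}}t1_{\{p\}} \neq 0$. Hence $\varphi(t) = hth^{-1}$.
The pairs at distance at most $R$ in $X$ form a bipartite graph of bounded degree.
A greedy colouring of its edges divides it into finitely many partial translations, and $h$ carries each of these to a partial translation.
Thus the images of these pairs are at bounded distance.
The same is true for $h^{-1}$, and so $h$ is a bijective coarse equivalence.
\end{proof}

The {\em uniform Roe algebra} of $X$ is the $C^{\ast}$-algebra generated by the action of $T(X)$ on $\ell^{2}(X)$.
It is proved in \cite{BBFKVW} that metric spaces of bounded geometry are coarsely equivalent if and only if their uniform Roe algebras are Morita equivalent.

\begin{theorem}\label{thm:coarse}
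Coarse equivalence and bijective coarse equivalence are complete analytic equivalence relations, both on ultrametric spaces of bounded geometry and on infinite subsets of $\N$.
Every analytic equivalence relation also reduces to isomorphism, and to Morita equivalence, of the inverse monoids $T(X)$ and of the uniform Roe algebras of these spaces.
\end{theorem}
\begin{proof}
The first two relations are analytic, being defined by the existence of maps between countable sets that satisfy Borel conditions.
Let $X_{x}$ be either $V(P_{x})$ or $\iota(V(P_{x}))$; it is a Borel function of $x$.
If $x \mathrel{E} y$, then $X_{x}$ and $X_{y}$ are bijectively coarsely equivalent by Theorem~\ref{thm:heap} and Lemma~\ref{lem:c1}.
If they are coarsely equivalent, then $\pi(P_{x}) = \pi(P_{y})$ by Lemma~\ref{lem:c2} and Proposition~\ref{prop:c3}, and so $x \mathrel{E} y$.
Thus $E$ reduces to every equivalence relation lying between bijective coarse equivalence and coarse equivalence.
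By Lemma~\ref{lem:morita} and \cite{BBFKVW}, all the relations in the statement lie there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From generalized heaps to linear isomorphisms}

In our last application, the bounds of a shift become the continuity estimates of a linear map.

Let $I$ be a countably infinite set, and let $w_{1} \leq w_{2} \leq \cdots$ be real functions on $I$.
The associated {\em K\"othe space} is the Fr\'echet space of scalar families $\xi = (\xi_{i})_{i \in I}$ for which all the norms
$$\|\xi\|_{m} = \sum_{i} |\xi_{i}| \exp w_{m}(i)$$
are finite. The unit vectors $e_{i}$ form a basis.
By the Grothendieck--Pietsch criterion \cite[Chapter~28]{MV}, the space is nuclear if and only if for each $m$ there is $m'$ with $\sum_{i} \exp(w_{m}(i) - w_{m'}(i)) < \infty$.
When $I = \N$, the matrices $(w_{m}(i))$ with this property form a standard Borel space.
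Isomorphism is an analytic relation on it, since an isomorphism and its inverse are given by two matrices satisfying Borel conditions.

The {\em trace} of a code $(u,s)$ of length $n$ is the set $\{s_{1},\ldots,s_{n}\} \cap [1,n]$.
For nonempty $P \subseteq \Omega$, let $I(P)$ consist of the triples $i = (u,\sigma,j)$, where $\sigma$ is the trace of some $(u,s) \in P$ and $j$ is a positive integer. Put
$$\mu(i) = \nu(u) + \log j, \qquad k_{m}(i) = |\sigma \cap [1,m]|,$$
$$w_{m}(i) = m\,\mu(i) \exp(k_{m}(i)N(u)),$$
where $\log$ is the natural logarithm. Let $\Lambda(P)$ be the resulting K\"othe space.
We shall use the following facts:
\begin{description}
\item[{\rm (K1)}] $w_{rm} \geq rw_{m}$ for all positive integers $r$.
\item[{\rm (K2)}] $w_{m+2} \geq w_{m} + 2\mu$, and $\mu \geq 2$.
\item[{\rm (K3)}] $\sum_{i} \exp(-2\mu(i)) < 1$.
\end{description}
The first two are immediate.
For the third, each $u$ has at most $2^{|u|} \leq \nu(u)$ traces, so the sum is at most $\sum_{\nu \geq 2} \nu \exp(-2\nu) \sum_{j \geq 1} j^{-2} < 1$.
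By (K2) and (K3), the space $\Lambda(P)$ is nuclear.

Call a map $g$ between subsets of $I(\Omega)$ {\em controlled} if for each $m$ there is $m'$ such that
$$w_{m}(i) \leq w_{m'}(g(i)) \quad \text{and} \quad w_{m}(g(i)) \leq w_{m'}(i)$$
for all $i$ in its domain.
The controlled partial bijections form a pseudogroup on $I(\Omega)$.
A controlled bijection $g \colon I(P) \rightarrow I(Q)$ induces an isomorphism $e_{i} \mapsto e_{g(i)}$ from $\Lambda(P)$ onto $\Lambda(Q)$.

\begin{lemma}\label{lem:n1}
If there is a shift from $P$ onto $Q$, then $\Lambda(P) \cong \Lambda(Q)$.
\end{lemma}
\begin{proof}
By symmetry and Proposition~\ref{prop:global}, it suffices to construct a controlled injection $g \colon I(P) \rightarrow I(Q)$.
Let the shift be $f$, with bounds $(a_{k})$.
For each pair $(u,\sigma)$ occurring in $I(P)$, choose $(u,s) \in P$ with trace $\sigma$, and let $\sigma'$ be the trace of $f(u,s) = (u,s')$.
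With $n = |u|$, define
$$g(u,\sigma,j) = (u,\sigma',j'), \quad \text{where} \quad j' = 2^{n}j - \sum_{r \in \sigma} 2^{r-1}.$$
The sum lies between $0$ and $2^{n}-1$.
Hence $n$ and $j'$ determine $\sigma$ and $j$, and $g$ is injective.
Also $j \leq j' \leq 2^{n}j$, which gives $\mu(i) \leq \mu(g(i)) \leq 2\mu(i)$.

Fix $m$, and put $m_{1} = m + a_{m}$.
Suppose first that $n \geq m_{1}$.
If $s_{k} \leq m$, then $k \leq m$ and $s'_{k} \leq m_{1} \leq n$.
Thus $k_{m}(i) \leq k_{m_{1}}(g(i))$, and in the same way $k_{m}(g(i)) \leq k_{m_{1}}(i)$.
Both of the required inequalities then hold with $m' = 2m_{1}$.

There are only finitely many words $u$ with $n < m_{1}$.
For these, the exponential factor in $w_{m}$ is bounded by a single integer $r$, and both inequalities hold with $m' = 2mr$.
\end{proof}

\begin{lemma}\label{lem:dragilev}
If $\Lambda(P) \cong \Lambda(Q)$, then there is a controlled map $I(P) \rightarrow I(Q)$, not necessarily injective.
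\end{lemma}
\begin{proof}
Let $H$ be an isomorphism, and write $He_{i} = \sum_{l} t_{li}e_{l}$ and $H^{-1}e_{l} = \sum_{i} t'_{il}e_{i}$.
For each $i$ we have $\sum_{l} t'_{il}t_{li} = 1$.
By (K3), we may choose $l = g(i)$ such that $|t'_{il}t_{li}| \geq \exp(-2\mu(l))$.
Put $\gamma_{i} = \log|t_{li}|$, so that $\log|t'_{il}| \geq -\gamma_{i} - 2\mu(l)$.

Apply the continuity estimates for $H$ and $H^{-1}$ to $e_{i}$ and $e_{l}$ respectively, keeping only one term of each image.
For each $m$ we obtain $m^{\ast}$, independent of $i$, such that
$$\gamma_{i} + w_{m}(l) \leq w_{m^{\ast}}(i) \quad \text{and} \quad -\gamma_{i} + w_{m}(i) \leq w_{m^{\ast}}(l).$$
Here (K2) has been used to absorb the continuity constants and the term $2\mu(l)$ by increasing $m^{\ast}$.
Adding the first inequality for $1$ to the second for $m$ gives
$$w_{m}(i) \leq w_{1^{\ast}}(i) + w_{m^{\ast}}(l).$$
If $m \geq 2 \cdot 1^{\ast}$, then $w_{1^{\ast}}(i) \leq w_{m}(i)/2$ by (K1).
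Hence $w_{m}(i) \leq 2w_{m^{\ast}}(l) \leq w_{2m^{\ast}}(l)$.
Symmetrically, $w_{m}(l) \leq w_{2m^{\ast}}(i)$.
Smaller values of $m$ are covered by monotonicity.
\end{proof}

\begin{proposition}\label{prop:n3}
Let $P$ and $Q$ be nonempty trees of codes. If there is a controlled map $g \colon I(P) \rightarrow I(Q)$, then $\pi(P) \subseteq \pi(Q)$.
\end{proposition}
\begin{proof}
Suppose that $(z|n,\alpha|n) \in P$ for all $n$, and let $\sigma_{n}$ be the trace of this code.
Put $i_{n} = (z|n,\sigma_{n},1)$ and $l_{n} = g(i_{n})$.
Choose $(u^{n},s^{n}) \in Q$ whose word and trace are the first two coordinates of $l_{n}$.
For fixed $m$,
$$\lim_{n \rightarrow \infty} \frac{\log w_{m}(i_{n})}{N(z|n)} = |\{k \colon \alpha_{k} \leq m\}|,$$
and the right-hand side tends to infinity with $m$.
Put $q_{n} = N(u^{n})/N(z|n)$ and
$$x_{m,n} = \frac{\log w_{m}(l_{n})}{N(z|n)} = \frac{\log m}{N(z|n)} + \frac{\log \mu(l_{n})}{N(z|n)} + k_{m}(l_{n})q_{n}.$$
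Since $g$ is controlled, $x_{m,n}$ is bounded in $n$ for each $m$, and $\liminf_{n} x_{m,n}$ tends to infinity with $m$.
The three summands are nonnegative.
The first tends to $0$ as $n \rightarrow \infty$, and the second is at most $x_{1,n}$.
Consequently:
\begin{enumerate}
\item[(i)] for each $m$, the sequence $k_{m}(l_{n})q_{n}$ is bounded;
\item[(ii)] $\liminf_{n} k_{m}(l_{n})q_{n}$ tends to infinity with $m$.
\end{enumerate}

Fix $m$ for which the lower limit in (ii) exceeds $1$.
For large $n$ we have $1 \leq k_{m}(l_{n}) \leq m$.
Thus $q_{n} \geq 1/m$, and $q_{n}$ is bounded by (i).
Lemma~\ref{lem:basic}(1) shows that $u^{n} = z|n$, and so $q_{n} = 1$, for all large $n$.

Now (ii) says that for each $k$ there is $m$ such that $k_{m}(l_{n}) \geq k$, and hence $s^{n}_{k} \leq m$, for all large $n$.
By Lemma~\ref{lem:basic}(2), $z \in \pi(Q)$.
\end{proof}

\begin{theorem}\label{thm:nuclear}
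Isomorphism of nuclear K\"othe spaces is a complete analytic equivalence relation.
\end{theorem}
\begin{proof}
The infinite subset $I(P_{x})$ of the countable set $I(\Omega)$ depends on $x$ in a Borel way.
By enumerating it, we obtain a matrix for $\Lambda(P_{x})$ as a Borel function of $x$.
If $x \mathrel{E} y$, then $\Lambda(P_{x}) \cong \Lambda(P_{y})$ by Theorem~\ref{thm:heap} and Lemma~\ref{lem:n1}.
If the spaces are isomorphic, then Lemma~\ref{lem:dragilev} and Proposition~\ref{prop:n3}, applied in both directions, give $\pi(P_{x}) = \pi(P_{y})$.
Thus $x \mathrel{E} y$.
\end{proof}

A small example shows what the three constructions detect.
Let $Q$ consist of all codes $(0^{n},s)$, and let $P$ consist of those for which $n \leq s_{1}$.
Both are trees, and both have infinitely many codes of each length.
There is therefore a bijection from $P$ onto $Q$ that preserves words, and it induces a homeomorphism from $U(P)$ onto $U(Q)$ taking combs to combs.
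Every finite part of this bijection is a chart of $A(P,Q)$, so the charts cover both $P$ and $Q$.
However, $\pi(P)$ is empty while $\pi(Q)$ contains the zero sequence.
The atlas is therefore not full.
Moreover, $U(P)$ and $U(Q)$ are not uniformly homeomorphic, $V(P)$ and $V(Q)$ are not coarsely equivalent, and $\Lambda(P)$ and $\Lambda(Q)$ are not isomorphic.

\end{document}
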